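\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title[A short proof of concavity for $p$-Laplace equations]{A short proof of concavity for solutions to\\ $p$-Laplace equations with concave nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Borrelli, Mosconi and Squassina on the concavity of a transform of the positive solutions of $-\Delta_p u=f(u)$ in a convex domain. The concave envelope yields a function obeying an energy inequality, and Picone's identity forces this function to be the solution. Neither the equation nor the domain is approximated, and no boundary regularity is needed.
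\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{9cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Overview}
A positive solution of a Dirichlet problem in a convex domain often becomes concave after an increasing change of the dependent variable. The square root does this for the planar torsion function, as Makar-Limanov \cite{ML} found in 1971, and the logarithm does it for the first eigenfunction of the Laplacian, by the 1976 work of Brascamp and Lieb \cite{BL}. In the following decade Korevaar \cite{Kor} and Kennington \cite{Ken} developed maximum principles which give such results for $C^2$ solutions of a wide class of equations.

Solutions of $p$-Laplace equations need not be $C^2$ at their critical points. Sakaguchi \cite{Sak} got around this for the torsion and eigenvalue problems by regularising the operator. With a regularisation adapted to the reaction, Borrelli, Mosconi and Squassina \cite{BMS} then treated the problem
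\begin{equation}\label{P}
\begin{cases}
-\Delta_p u=f(u) & \text{in $\Omega$,}\\
u>0 & \text{in $\Omega$,}\\
u=0 & \text{on $\partial\Omega$}
\end{cases}
\end{equation}
for a general class of functions $f$. Our purpose is to prove their theorem by working on $u$ directly.

\subsection{Main result}
Given $p>1$ and a continuous $f:[0,+\infty)\to[0,+\infty)$, set
\begin{equation}\label{defs}
F(t)=\int_0^t f(\tau)\,d\tau,\qquad
\varphi(t)=\int_1^t\frac{d\tau}{F(\tau)^{1/p}},\qquad
M=\inf\{t>0:f(t)=0\},
\end{equation}
with $\inf\emptyset=+\infty$.

\begin{theorem}\label{main}
Let $\Omega\subset\R^N$ be a bounded convex domain, $f:[0,+\infty)\to[0,+\infty)$ be continuous and $u\in W^{1,p}_0(\Omega)$ be a weak solution of \eqref{P}. Suppose that
\begin{enumerate}
\item $F^{1/p}$ is concave,
\item $F/f$ is convex on $(0,M)$.
\end{enumerate}
Then $\varphi(u)$ is concave in $\Omega$.
\end{theorem}

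\begin{remark}[Assumptions on $\Omega$ and $f$]
This is \cite[Theorem 1.2]{BMS} without the hypotheses that $\partial\Omega$ is $C^2$ and $f$ is H\"older continuous. The contribution here is the proof rather than the extra generality. Indeed, the anisotropic extension by Mosconi, Riey and Squassina \cite{MRS} already covers all bounded convex domains, and its H\"older condition on $f$ matters only at $M$.
\end{remark}

\begin{remark}[Comparison with previous proofs]
In \cite{BMS} the domain is approximated by strongly convex ones and the equation by non-degenerate ones. The limits are identified by a Brezis--Oswald type theorem. Near the boundary one needs the Hopf lemma, uniform $C^{1,\alpha}$ and $C^{2,\alpha}$ estimates and Korevaar's lemmas. In the interior one applies the Greco--Porru form \cite{GP} of Kennington's principle. Eigenfunctions are a separate case, quoted from \cite{Sak}. Approximation is also the basis of \cite{MRS} and of the concavity arguments in the recent works \cite{CH,GPS}.

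None of these steps occurs below, nor does the theory of viscosity solutions. The only facts we import about elliptic equations are the classical regularity statements of Proposition \ref{reg}.
\end{remark}

\begin{remark}[Origin of the ideas]
The transformed equation and the convexity of its coefficient come from \cite{BMS}; the short computations are redone in Section \ref{transf}. The envelope method is due to Alvarez, Lasry and Lions \cite{ALL}. Moving the contact points at unequal speeds goes back to \cite{Ken}, and test functions like \eqref{zeta} are used by Ishige and Salani \cite{IS}. For the $C^1$ and $C^{1,1}$ regularity of envelopes in general, see \cite{KK}.

The closest arguments are those of Crasta and Fragal\`a \cite{CF} and of Bryan, Clutterbuck and Rankin \cite{BCR} for the first eigenfunction of the Laplacian. They put an envelope or a sup-convolution in the Rayleigh quotient and conclude by the simplicity of the eigenvalue. Energy estimates for convolutions of solutions appear earlier in the proofs of Brunn--Minkowski inequalities; see \cite{CCS} for the $p$-Laplacian. We follow this scheme, with the Picone identity of Allegretto and Huang \cite{AH} in place of simplicity. What we add is the treatment, described next, of the critical points and of the boundary, which lets the scheme run for \eqref{P} with no approximation. The difficulty of applying the envelope method to \eqref{P} is pointed out in both \cite{BMS} and \cite{MRS}.
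\end{remark}

\subsection{Outline of the proof}
Away from its critical points, $v=\varphi(u)$ is a classical solution of
\[
-a(v)\,\Delta_p v=p+(p-1)\,|\nabla v|^p
\]
for a positive convex function $a$. Let $w$ be the concave envelope of $v$ and $U=\varphi^{-1}(w)\ge u$. Each $x\in\Omega$ is a convex combination of contact points $x_i$. Moving every $x_i$ at a speed proportional to $a(v(x_i))$ leads to $-\Delta_pU\le f(U)$ below the maximum level. Two observations make this work.

First, a concave function has no critical points below its maximum, and interior contact points share its gradient. So the equation is only used where it is non-degenerate. The maximum set is harmless, because the flux of $U$ through the nearby level surfaces tends to zero.

Second, contact points on $\partial\Omega$ need not be excluded. They can occur only if $\varphi(0^+)$ is finite, and then $a$ vanishes at $\varphi(0^+)$. Such points therefore do not move.

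Integration by parts now gives $\int_\Omega|\nabla U|^p\le\int_\Omega f(U)\,U$. By Picone's identity $U$ is a multiple of $u$, and the two functions have the same maximum.

\subsection{Structure of the paper and notations}
Section \ref{sec2} illustrates the theorem and the coefficient $a$ on model reactions. Section \ref{sec3} contains three elementary lemmas and the regularity we need. The theorem is proved in Section \ref{sec4}.

\medskip
\emph{Notations:} We write $t_+=\max\{t,0\}$, $I$ for the identity matrix and $\mathcal H^{N-1}$ for surface measure. At a point where $\nabla z$ is differentiable and non-zero,
\[
\Delta_p z=\tr\big(A(\nabla z)\,D^2z\big),\qquad
A(\xi)=|\xi|^{p-2}\Big(I+(p-2)\,\frac{\xi\otimes\xi}{|\xi|^2}\Big)\ge c_p\,|\xi|^{p-2}\,I,
\]
where $c_p=\min\{1,p-1\}$.

\section{Examples and applications}\label{sec2}

The coefficient mentioned above is given by $a(\varphi(t))=1/(F^{1/p})'(t)$. We put $\ell=\varphi(0^+)$.

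\begin{ex}
Let $f(t)=\lambda\,t^q$ with $\lambda>0$. If $0\le q<p-1$, then $\ell$ is finite,
\[
a(s)=\frac{p-1-q}{q+1}\,(s-\ell),
\]
and the theorem says that $u^{(p-1-q)/p}$ is concave. If $q=p-1$, then $\ell=-\infty$, $a$ is constant and $\log u$ is concave. Both results of \cite{Sak} are thus reproved by the same argument.
\end{ex}

\begin{ex}
Let $f(t)=(1-t)_+$, which is considered in \cite{BMS} for $p=2$. Here $M=1$ and $F$ is concave, hence so is $F^{1/p}$. Moreover $2F/f=(1-t)^{-1}-(1-t)$ is convex on $(0,1)$, so the theorem applies for every $p>1$. The coefficient $a$ blows up at $\varphi(1)$, but the proof never evaluates it at the maximum of $\varphi(u)$. It is therefore irrelevant whether $u$ reaches the value $1$.
\end{ex}

\section{Preliminaries}\label{sec3}

From now on the hypotheses of Theorem \ref{main} are in force.

\subsection{The concave envelope}
Let $\ell\in[-\infty,+\infty)$, and let $v:\overline\Omega\to[-\infty,+\infty)$ be continuous with
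\begin{equation}\label{hypv}
v\in C^1(\Omega),\qquad v>\ell\ \text{ in $\Omega$},\qquad v=\ell\ \text{ on $\partial\Omega$}.
\end{equation}
Its concave envelope is the concave function on $\overline\Omega$ given by
\[
w(x)=\sup\Big\{\sum_i\lambda_i\,v(x_i):\ x_i\in\overline\Omega,\ \lambda_i>0,\ \sum_i\lambda_i=1,\ \sum_i\lambda_i\,x_i=x\Big\},
\]
where all sums have finitely many terms. Clearly $v\le w\le\max v$.

\begin{lemma}\label{env}
The supremum is attained, $w$ is upper semicontinuous on $\overline\Omega$, $w=\ell$ on $\partial\Omega$ and $w\in C^1(\Omega)$. If $(\lambda_i,x_i)$ is optimal for $x\in\Omega$, then every $v(x_i)$ is finite and
\begin{equation}\label{grad}
\nabla v(x_i)=\nabla w(x)\qquad\text{whenever $x_i\in\Omega$.}
\end{equation}
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem in $\R^{N+1}$ we may use exactly $N+2$ points, if we allow zero weights and set $0\cdot(-\infty)=0$. As $v$ is bounded above, $(\lambda,y)\mapsto\lambda\,v(y)$ is upper semicontinuous on $[0,1]\times\overline\Omega$. The first two claims follow by compactness. The third holds because a convex combination giving positive weight to a point of $\Omega$ lies in $\Omega$.

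Let $(\lambda_i,x_i)$ be optimal for $x\in\Omega$, with all $\lambda_i>0$. Since $w(x)>\ell$, every $v(x_i)$ is finite and at least one $x_i$ lies in $\Omega$. Let $P\ge w$ be any affine function with $P(x)=w(x)$. Then $P\ge v$ and $\sum_i\lambda_i\,(P-v)(x_i)=0$, so $P$ touches $v$ from above at each $x_i$. Hence $\nabla P=\nabla v(x_i)$ whenever $x_i\in\Omega$, and in particular $P$ is unique. A concave function with a unique supporting plane at each point of an open set is $C^1$ there \cite[\S 25]{Roc}, and $\nabla w(x)=\nabla P$.
\end{proof}

\subsection{The transformation \texorpdfstring{$\varphi$}{phi}}\label{transf}
The function $G=F^{1/p}$ is concave and non-decreasing, with $G(0)=0$. It is not identically zero, since $u\ne0$. Thus $G$ is positive and $C^1$ on $(0,+\infty)$, where $f=p\,G^{p-1}G'$. Both $G(t)/t$ and $G'(t)$ are non-negative and non-increasing, so
\begin{equation}\label{mono}
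\frac{f(t)}{t^{p-1}}=p\,\Big(\frac{G(t)}{t}\Big)^{p-1}G'(t)\quad\text{is non-increasing.}
\end{equation}
It follows that $f(t)\le C\,(1+t^{p-1})$, that $M>0$, and that $f=0$ on $[M,+\infty)$. If $M$ is finite, testing \eqref{P} with $(u-M)_+$ gives $u\le M$. As noted in \cite{MRS}, $f$ is locally Lipschitz on $(0,M)$, being the quotient of $F$ by the positive convex function $F/f$.

We can therefore use the following classical facts.

\begin{proposition}\label{reg}
Let $\Omega$ be a bounded convex domain, $f$ be continuous with $0\le f(t)\le C\,(1+t^{p-1})$, and $u\in W^{1,p}_0(\Omega)$ solve \eqref{P} weakly. Then $u\in C^0(\overline\Omega)\cap C^{1,\alpha}_{\rm loc}(\Omega)$ for some $\alpha>0$, and the last two conditions in \eqref{P} hold pointwise. If $x\in\Omega$, $\nabla u(x)\ne0$ and $f$ is Lipschitz near $u(x)$, then $u$ is $C^2$ near $x$.
\end{proposition}

See \cite[Chapter 4]{LU} for boundedness and continuity up to the boundary, \cite{DB,Tol} for the interior $C^{1,\alpha}$ regularity and \cite{Vaz} for pointwise positivity. The last assertion is the interior regularity of uniformly elliptic equations \cite[Chapter 4]{LU}.

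Set
\[
m=\max u\le M,\qquad \ell=\varphi(0^+)\in[-\infty,0),\qquad L=\varphi(m),\qquad \psi=\varphi^{-1},
\]
with the conventions $\varphi(0)=\ell$ and $\psi(\ell)=0$. On $(\ell,L]$ the function $\psi$ is $C^2$ and $\psi'=G(\psi)>0$. For $s\in(\ell,L)$ and $\xi\in\R^N$ define
\[
a(s)=\frac{1}{G'(\psi(s))}>0,\qquad b(\xi)=p+(p-1)\,|\xi|^p .
\]
Then $\psi''=\psi'/a$ and $f(\psi)=p\,(\psi')^{p-1}/a$. For a $C^1$ function $z$, the chain rule gives
\begin{equation}\label{chain}
\Delta_p\big(\psi(z)\big)+f(\psi(z))=\psi'(z)^{p-1}\Big(\Delta_pz+\frac{b(\nabla z)}{a(z)}\Big)
\end{equation}
at every point where $\ell<z<L$ and $\nabla z$ is differentiable and non-zero.

\begin{lemma}\label{lema}
The function $a$ is convex on $(\ell,L)$. If $\ell$ is finite, setting $a(\ell)=0$ extends it to a continuous convex function on $[\ell,L)$.
\end{lemma}

\begin{proof}
Let $H=F/f$, so that $p\,H\,G'=G$ and $a=p\,(H/G)\circ\psi$. Thus $a$ is locally Lipschitz and, almost everywhere,
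\[
a'=p\,\Big(H'-\frac{H\,G'}{G}\Big)\circ\psi=p\,H'\circ\psi-1.
\]
This is non-decreasing because $H$ is convex. Next, if $G'(0^+)$ is finite then $G(t)\le G'(0^+)\,t$, whence $\ell=-\int_0^1 dt/G(t)=-\infty$. So a finite $\ell$ forces $G'(0^+)=+\infty$, that is, $a(\ell^+)=0$.
\end{proof}

\subsection{A Picone type result}

\begin{lemma}\label{picone}
Let $U\in C^0(\overline\Omega)\cap C^1(\Omega)$ satisfy $U\ge u$ in $\Omega$, $U=0$ on $\partial\Omega$ and
\begin{equation}\label{energy}
\int_\Omega|\nabla U|^p\,dx\le\int_\Omega f(U)\,U\,dx .
\end{equation}
Then $U/u$ is constant.
\end{lemma}

\begin{proof}
By the strict convexity of $|\cdot|^p$, the continuous function
\[
R(\xi,\eta)=|\xi|^p-|\eta|^p-p\,|\eta|^{p-2}\eta\cdot(\xi-\eta)
\]
is non-negative and vanishes only for $\xi=\eta$. For $\eps>0$ let $U_\eps=(U-\eps)_+$. Then $U_\eps^p/u^{p-1}\in C^1_c(\Omega)$, and differentiating it gives Picone's identity
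\[
R\Big(\nabla U,\frac{U_\eps}{u}\,\nabla u\Big)=|\nabla U|^p-|\nabla u|^{p-2}\nabla u\cdot\nabla\frac{U_\eps^p}{u^{p-1}} .
\]
We integrate and use \eqref{P}, and then \eqref{energy} and \eqref{mono} with $U\ge u$:
\[
\int_\Omega R\Big(\nabla U,\frac{U_\eps}{u}\,\nabla u\Big)dx
=\int_\Omega\Big(|\nabla U|^p-\frac{f(u)}{u^{p-1}}\,U_\eps^p\Big)dx
\le\int_\Omega f(U)\,U\,\Big(1-\frac{U_\eps^p}{U^p}\Big)dx .
\]
The last integral tends to $0$ with $\eps$, by dominated convergence. Fatou's lemma gives $\nabla U=(U/u)\,\nabla u$, that is, $\nabla(U/u)=0$ in $\Omega$.
\end{proof}

\section{Proof of the main result}\label{sec4}

The function $v=\varphi(u)$ satisfies \eqref{hypv}. Let $w$ be its concave envelope and
\[
U=\psi(w),\qquad \Omega'=\{x\in\Omega:w(x)<L\}=\{x\in\Omega:U(x)<m\}.
\]
Then $u\le U\le m$. By Lemma \ref{env}, $U$ is $C^1$ in $\Omega$, upper semicontinuous on $\overline\Omega$ and zero on $\partial\Omega$. Being non-negative, it is continuous on $\overline\Omega$. Since $w$ is concave with maximum $L$, the gradients of $w$ and $U$ are non-zero on $\Omega'$ and zero on $\Omega\setminus\Omega'$. We shall show that $U$ satisfies \eqref{energy}.

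\subsection{Touching the envelope from below}

\begin{lemma}\label{touch}
For each $x\in\Omega'$ there is a function $\zeta$, of class $C^2$ near $x$, such that $\zeta\le w$, $\zeta(x)=w(x)$ and
\begin{equation}\label{key}
-\tr\big(A(\xi)\,D^2\zeta(x)\big)\le\frac{b(\xi)}{a(w(x))},\qquad\text{where }\xi=\nabla w(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $(\lambda_i,x_i)$ be optimal for $x$. If $x_i\in\Omega$, then $\nabla v(x_i)=\xi\ne0$ by \eqref{grad}. Hence $u(x_i)<m\le M$, and $v$ is $C^2$ near $x_i$ by Proposition \ref{reg}. From \eqref{P} and \eqref{chain},
\begin{equation}\label{atxi}
-\tr\big(A(\xi)\,D^2v(x_i)\big)=\frac{b(\xi)}{a_i},\qquad a_i:=a(v(x_i))>0 .
\end{equation}
If $x_i\in\partial\Omega$, then $\ell=v(x_i)$ is finite and $a_i:=a(v(x_i))=0$. By Lemma \ref{lema} and Jensen's inequality,
\[
\bar a:=\sum_i\lambda_i\,a_i\ge a(w(x))>0 .
\]
For $y$ near $x$ define
\begin{equation}\label{zeta}
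\zeta(y)=\sum_i\lambda_i\,v\Big(x_i+\frac{a_i}{\bar a}\,(y-x)\Big).
\end{equation}
The terms with $x_i\in\partial\Omega$ are constant, so $\zeta$ is well defined and $C^2$ near $x$. The arguments of $v$ lie in $\overline\Omega$ and their weighted mean is $y$. Thus $\zeta(y)\le w(y)$, with equality at $y=x$. Finally, by \eqref{atxi},
\[
-\tr\big(A(\xi)\,D^2\zeta(x)\big)=\sum_{i:\,x_i\in\Omega}\lambda_i\,\frac{a_i^2}{\bar a^2}\,\frac{b(\xi)}{a_i}=\frac{b(\xi)}{\bar a}\le\frac{b(\xi)}{a(w(x))}.\qedhere
\]
\end{proof}

\subsection{The differential inequality}

\begin{lemma}\label{sub}
The gradient $\nabla U$ is locally Lipschitz in $\Omega'$, and $-\Delta_pU\le f(U)$ almost everywhere in $\Omega'$.
\end{lemma}

\begin{proof}
Let $x\in\Omega'$ and let $\zeta$ be given by Lemma \ref{touch}. The tangent plane of $w$ at $x$ touches $\zeta$ from above, so $D^2\zeta(x)\le0$. Together with \eqref{key} and $A(\xi)\ge c_p|\xi|^{p-2}I$, this gives
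\[
D^2\zeta(x)\ge-K(x)\,I,\qquad K=\frac{b(\nabla w)}{c_p\,|\nabla w|^{p-2}\,a(w)}\in C^0(\Omega').
\]
Take a ball $B\Subset\Omega'$ and a constant $C>\sup_BK$. Then $w+C\,|\cdot|^2/2$ is convex in $B$. Otherwise, after subtraction of an affine function, its restriction to some segment of $B$ would have an interior maximum point $x$. Replacing $w$ by the corresponding $\zeta$, we would still have a local maximum at $x$ along the segment, against $D^2\zeta(x)+C\,I>0$.

Since $w$ is also concave, $-C\,I\le D^2w\le0$ in $B$ in the sense of distributions. Hence $\nabla w$ and $\nabla U=\psi'(w)\,\nabla w$ are locally Lipschitz in $\Omega'$. By Rademacher's theorem $\nabla w$ is differentiable at almost every $x\in\Omega'$. At such a point $D^2w(x)\ge D^2\zeta(x)$, so \eqref{key} yields $-\Delta_pw\le b(\nabla w)/a(w)$. Now apply \eqref{chain}.
\end{proof}

\subsection{The energy inequality and conclusion}

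\begin{proof}[Proof of Theorem \ref{main}]
For $0<\eps<t<m$, the set $E=\{\eps<U<t\}$ is compactly contained in $\Omega'$. It is bounded by the $C^1$ hypersurfaces $\{U=\eps\}$ and $\{U=t\}$. The field $(U-\eps)\,|\nabla U|^{p-2}\nabla U$ is Lipschitz near $\overline E$, so the divergence theorem and Lemma \ref{sub} give
\begin{align*}
\int_E|\nabla U|^p\,dx
&=-\int_E(U-\eps)\,\Delta_pU\,dx+(t-\eps)\int_{\{U=t\}}|\nabla U|^{p-1}\,d\mathcal H^{N-1}\\
&\le\int_\Omega f(U)\,U\,dx+m\,\mathcal H^{N-1}(\partial\Omega)\,\max_{\{U=t\}}|\nabla U|^{p-1}.
\end{align*}
Here we used that $\{U=t\}$ bounds a convex subset of $\Omega$, and that the surface area of convex sets is monotone under inclusion.

As $t\uparrow m$, the compact sets $\{U\ge t\}\subset\Omega$ decrease to $\{U=m\}$, where the continuous function $\nabla U$ vanishes. So the last term tends to zero. Letting also $\eps\downarrow0$, and recalling that $\nabla U=0$ on $\Omega\setminus\Omega'$, we obtain \eqref{energy} by monotone convergence.

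By Lemma \ref{picone}, $U/u$ is constant. At a maximum point of $u$ we have $U=u=m$, so the constant is $1$. Therefore $\varphi(u)=w$, which is concave.
\end{proof}

\end{document}
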